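\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_\nu}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\ii}{\mathrm{in}}
\newcommand{\oo}{\mathrm{out}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Stationary ES-BGK flows at arbitrary Knudsen number]{Existence and non-uniqueness of stationary flows of the ES-BGK model at arbitrary Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ellipsoidal BGK model (ES-BGK) is a relaxation model of the Boltzmann equation whose Prandtl number is tuned by a parameter $\nu\in[-1/2,1)$. We study its stationary solutions in a slab whose walls combine inflow, diffuse reflection and specular reflection. Brull and Yun solved this problem for large Knudsen numbers, under smallness conditions on the boundary data. We prove existence for every Knudsen number, every $\nu$, every mixture of the three boundary conditions, and all inflow data of finite mass and energy. Unless the walls are purely specular, the solution is unique among all mild solutions when the Knudsen number is large. Uniqueness is false in general: for every Knudsen number and every $\nu$, we construct boundary data with at least three solutions. In the critical case $\nu=-1/2$ this already happens with pure inflow.
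\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ellipsoidal BGK model}
The BGK model \cite{BGK} replaces the Boltzmann collision operator by relaxation to a local Maxwellian. Its Prandtl number is $1$, whereas a monatomic gas requires a value close to $2/3$. Holway \cite{H} corrected this by relaxing to an anisotropic Gaussian, and Andries, Le Tallec, Perlat and Perthame \cite{ALPP} proved the $H$-theorem for the resulting ES-BGK model. We consider its stationary form in a slab:
\begin{equation}\label{ES}
v_1\partial_xf=\frac1\tau\big(\M(f)-f\big),\qquad (x,v)\in[0,1]\times\R^3 .
\end{equation}
Here $\tau=\kappa(1-\nu)$, where $\kappa>0$ is the Knudsen number and $-1/2\le\nu<1$. The value $\nu=0$ gives the BGK model, and the critical value $\nu=-1/2$ gives the Prandtl number $2/3$. The macroscopic fields are
\[
\rho=\int f\,dv,\quad \rho U=\int vf\,dv,\quad \rho\Theta=\int (v-U)\otimes(v-U)f\,dv,\quad T=\tfrac13\tr\Theta ,
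\]
and the temperature tensor and the ellipsoidal Gaussian are
\[
\T_\nu=(1-\nu)T\mathbb I_3+\nu\Theta,\qquad
\M(f)=\frac{\rho}{\sqrt{\det(2\pi\T_\nu)}}\exp\Big(-\frac12(v-U)^\top\T_\nu^{-1}(v-U)\Big).
\]
The functions $f$ and $\M(f)$ have the same mass, momentum and energy.

Let $\delta_1,\delta_2,\delta_3\ge0$ with $\delta_1+\delta_2+\delta_3=1$, and let $Rv=(-v_1,v_2,v_3)$. The boundary condition is
\begin{equation}\label{BC}
\begin{aligned}
f(0,v)&=\delta_1f_L(v)+\delta_2J_0(f)M_w(0,v)+\delta_3f(0,Rv)&&(v_1>0),\\
f(1,v)&=\delta_1f_R(v)+\delta_2J_1(f)M_w(1,v)+\delta_3f(1,Rv)&&(v_1<0),
\end{aligned}
\end{equation}
where
\[
J_0(f)=\int_{v_1<0}|v_1|f(0,v)\,dv,\quad J_1(f)=\int_{v_1>0}|v_1|f(1,v)\,dv,\quad
M_w(i,v)=\frac{e^{-|v|^2/2T_w(i)}}{2\pi T_w(i)^2}.
\]
The wall temperatures $T_w(0),T_w(1)$ are positive, and each wall Maxwellian has unit flux on a half space.

Brull and Yun \cite{BY} proved existence and uniqueness for this problem when $\tau$ is large and either $\delta_2+\delta_3$ or $\delta_1$ is small. In the first regime they assume that the inflow induces no transverse flow and, if $\nu=-1/2$, that the inflow fluxes at the two walls nearly agree. Their argument is a contraction in a set of functions with prescribed macroscopic bounds. We ask what remains true when all these restrictions are dropped.

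\subsection{Notations}
\begin{itemize}
\item $c$ and $C$ are positive constants that may change from line to line.
\item $\vv=1+|v|^2$, $\|f\|_{L^1_2}=\int\vv|f|\,dv$, and $f^R(x,v)=f(x,Rv)$.
\item $f_{LR}=f_L1_{v_1>0}+f_R1_{v_1<0}$. The inflow fluxes are $F_L=\int_{v_1>0}|v_1|f_L\,dv$ and $F_R=\int_{v_1<0}|v_1|f_R\,dv$.
\item For $v_1>0$ we set $f_\ii(v)=f(0,v)$, $f_\oo(v)=f(1,v)$ and $\ell(x,v)=[0,x]$. For $v_1<0$ we set $f_\ii(v)=f(1,v)$, $f_\oo(v)=f(0,v)$ and $\ell(x,v)=[x,1]$. The length of $\ell(x,v)$ is $d(x,v)$.
\item $\lambda=1/\tau$, $\eta=1-\delta_3$, $\mu=\lambda/\eta$, and $s=\lambda/|v_1|$.
\item The moment matrix of $f$ is the symmetric $4\times4$ matrix $m(f)=\int(1,v)\otimes(1,v)f\,dv$. Its trace is $N=\int\vv f\,dv$. Inequalities between matrices are meant in the sense of quadratic forms.
\end{itemize}

\noindent{\bf (P) Properties of boundary data.} We refer to two conditions from \cite{BY}.

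\noindent$(P_1)$ $f_{LR}\ge0$, $f_{LR}\not\equiv0$ and $\|f_{LR}\|_{L^1_2}<\infty$.

\noindent$(P_2)$ $\int_{\R^2}v_if_{LR}\,dv_2dv_3=0$ for $i=2,3$.

\noindent Only $(P_1)$ is a hypothesis here. Condition $(P_2)$ appears as a property of our counterexamples.

\subsection{Main result 1: existence for all Knudsen numbers}
If $\delta_3=1$, every Maxwellian with $U_1=0$ is a solution. We therefore assume $\delta_3<1$ from now on. If $\delta_1=0$, positive multiples of solutions are solutions, so a normalization is needed.

\begin{definition}
A \emph{mild solution} of \eqref{ES}, \eqref{BC} is a function $0\le f\in L^\infty([0,1];L^1_2)$ with $\rho>0$ a.e.\ and $f_\ii,f_\oo\in L^1_2$ that satisfies \eqref{BC} and, for a.e.\ $v$ and all $x$,
\begin{equation}\label{mild}
f(x,v)=e^{-sd(x,v)}f_\ii(v)+\int_{\ell(x,v)}se^{-s|x-y|}G(y,v)\,dy
\end{equation}
with $G=\M(f)$. If $\delta_1=0$ we also require $J_0(f)+J_1(f)=1$.
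\end{definition}

\begin{theorem}\label{Main1}
Let $-1/2\le\nu<1$, $\tau>0$, $\delta_3<1$, and assume $(P_1)$.

\noindent$(1)$ {\rm(Existence)} Problem \eqref{ES}, \eqref{BC} has a mild solution. Moreover, for each $k>0$ there are $c,C>0$, depending only on $k$, $f_{LR}$ and $T_w$, with the following property. If $(1-\delta_3)\tau\ge k$, then every mild solution has continuous macroscopic fields and satisfies
\begin{equation}\label{bounds}
\rho\ge c,\quad \int\vv f\,dv\le C,\quad c\,\mathbb I_3\le\T_\nu\le C\,\mathbb I_3,\quad f\le C\big(e^{-c|v|^2}+f_{LR}+f_{LR}^R\big).
\end{equation}

\noindent$(2)$ {\rm(Uniqueness)} There is $K>0$, depending only on $f_{LR}$ and $T_w$, such that the mild solution is unique whenever $(1-\delta_3)\tau\ge K$.
\end{theorem}

The constants do not depend on $\nu$ or on the $\delta_i$. No entropy bound and no moment of order above two is required of the data, and one of $f_L,f_R$ may vanish.

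\begin{remark}
Integrating \eqref{ES} in $(x,v)$ and using \eqref{BC} gives $\delta_1(J_0(f)+J_1(f)-F_L-F_R)=0$. Hence every mild solution satisfies
\begin{equation}\label{Phi}
J_0(f)+J_1(f)=\Phi:=\begin{cases}F_L+F_R&\text{if }\delta_1>0,\\ 1&\text{if }\delta_1=0.\end{cases}
\end{equation}
In \cite{BY} the condition $J_0+J_1=1$ is imposed also for small $\delta_1>0$. By \eqref{Phi}, it is then compatible with \eqref{BC} only if $F_L+F_R=1$, in which case it is automatic.
\end{remark}

The main difficulty is to bound $\T_\nu$ from below when collisions are not a perturbation. We split $f=h+g$, where $h$ describes the particles that have not collided since a wall emitted them. The part $h$ gives $\rho\T_\nu\ge c\,\mathbb I_3$ for all $\nu$ at once. It remains to bound $\rho$ from above, that is, to exclude cold dense layers. Momentum conservation gives $\Theta_{11}\le C/\rho$, so $h$ is very far from the local Gaussian wherever $\rho$ is large. An entropy inequality for $g$ alone turns this into a bound for $\mu\int\rho\,dx$. The mild formulation then yields the sublinear inequality $\|\rho\|_\infty\le C+C\|\rho\|_\infty^{3/4}$.

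\subsection{Main result 2: failure of uniqueness}
It is natural to expect uniqueness for all Knudsen numbers as well. This is false, even for data satisfying $(P_2)$ and with $\delta_2+\delta_3$ arbitrarily small.

\begin{theorem}\label{Main2}
Let $\tau>0$.

\noindent$(1)$ {\rm(All $\nu$)} Let $\delta_3=0$ and let $\delta_2>0$ be sufficiently small. There are wall temperatures and nonzero $f_L,f_R\in C_c^\infty$ satisfying $(P_1)$ and $(P_2)$ such that \eqref{ES}, \eqref{BC} has at least three mild solutions for every $\nu\in[-1/2,1)$.

\noindent$(2)$ {\rm(Critical $\nu$, pure inflow)} Let $\delta_1=1$ and $\gamma>0$. There are nonzero $f_L,f_R\in C_c^\infty$ satisfying $(P_1)$, $(P_2)$ and $|F_L-F_R|\le\gamma(F_L+F_R)$ such that \eqref{ES}, \eqref{BC} has at least three mild solutions for $\nu=-1/2$, and for all $\nu>-1/2$ sufficiently close to it.
\end{theorem}

Thus the threshold $K$ in Theorem \ref{Main1} can be neither removed nor chosen independently of the data. Both examples rest on a positive feedback. In (1), the backscattered fraction of a supersonic beam grows steeply with its temperature, and a very hot wall returns these particles as heat. In (2), we use that the $(1,1)$ entry of $\T_{-1/2}$ is the transverse temperature. Raising it produces more particles with $v_1\approx0$. These stay in the slab for a long time and raise the transverse temperature further.

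We do not decide uniqueness for small $\tau$ when $\delta_1=0$, or when $\delta_1=1$ and $\nu$ is far from $-1/2$.

\subsection{Literature review}
The closest work is \cite{BY}. From it we take the setting, the lower bound of $f$ by attenuated boundary data, and the flux identity \eqref{SL}. It extends the contraction argument of Bang and Yun \cite{BaY}, who treated inflow data, $-1/2<\nu<1$ and large Knudsen numbers.

For the classical BGK model, Ukai \cite{U} obtained solutions with large inflow data from a Schauder-type theorem, so large-data existence is not new in the case $\nu=0$, $\delta_1=1$. Evans and Menegaki \cite{EM} treated diffuse walls for the BGK model with one-dimensional velocities, assuming large and well separated wall temperatures. For the Boltzmann equation in a slab, Arkeryd and Nouri \cite{AN} constructed large $L^1$ solutions. The idea of controlling a stationary solution by its conserved fluxes and its entropy production comes from this line of work.

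The inequality $\det\T_\nu\ge\det\Theta$ and the resulting comparison of entropies are from \cite{ALPP}; see \cite{KLY} for entropy production estimates that include $\nu=-1/2$. For time-dependent problems, Jeong and Park \cite{JP} recently constructed unique mild solutions at $\nu=-1/2$, and Choi and Song \cite{CS} obtained large-data solutions of the BGK model with collision frequency $\rho$ in a slab. We know of no earlier stationary existence theorem for the ES-BGK model with large data at arbitrary Knudsen number, and of no earlier example of non-uniqueness for \eqref{ES}, \eqref{BC} with $\delta_1>0$.

\medskip
Section 2 sets up the linear problem and the solution space. Section 3 contains the uniform estimates. Theorems \ref{Main1} and \ref{Main2} are proved in Sections 4 and 5.

\section{Linear problem and solution space}

The fields $\rho,U,\Theta$, and hence the Gaussian, depend only on $m=m(f)$. We write $\M[m]$ for the Gaussian determined by a positive definite matrix $m$.

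\begin{lemma}\label{gauss}
Let $m\ge a\mathbb I_4$ with $a>0$, and let $G=\M[m]$. The following hold uniformly in $\nu$.

\noindent$(1)$ $\rho\ge a$, $\rho\Theta\ge a\mathbb I_3$, $\rho\T_\nu\ge a\mathbb I_3$, and $\det\T_\nu\ge\det\Theta$.

\noindent$(2)$ $\int|v_1|^{-1/2}G\,dv\le C_a\rho^{5/4}$ and $\int|v_1|^{-1/2}\vv G\,dv\le C_a\rho^{1/4}N$.

\noindent$(3)$ If also $\tilde m\ge a\mathbb I_4$ and $\tr m,\tr\tilde m\le\Lambda$, then, with constants depending on $a$ and $\Lambda$,
\[
G\le Ce^{-c|v|^2},\qquad |\M[m]-\M[\tilde m]|\le C|m-\tilde m|e^{-c|v|^2}.
\]
\end{lemma}

\begin{proof}
(1) We have $\rho\,\xi^\top\Theta\xi=\zeta^\top m\zeta\ge a|\xi|^2$ for $\zeta=(-U\cdot\xi,\xi)$. If $\theta_1,\theta_2,\theta_3$ are the eigenvalues of $\Theta$, those of $\T_\nu$ are
\begin{equation}\label{eig}
\frac{1+2\nu}{3}\,\theta_i+\frac{1-\nu}{3}(\theta_j+\theta_k),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
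These are convex combinations, so they are at least $\min_i\theta_i$. Applying the weighted arithmetic--geometric mean inequality to each and multiplying gives $\det\T_\nu\ge\det\Theta$.

(2) Let $V$ be a random vector with density $G/\rho$. The density of $V_1$ is at most $(2\pi t)^{-1/2}$, where $t=(\T_\nu)_{11}\ge a/\rho$. Splitting at $|V_1|=\sqrt t$ gives $\mathbb E|V_1|^{-\alpha}\le C_\alpha t^{-\alpha/2}$ for $0<\alpha<1$. The first bound is the case $\alpha=1/2$. For the second, H\"older's inequality gives
\[
\mathbb E\big(|V_1|^{-1/2}\langle V\rangle\big)\le\big(\mathbb E|V_1|^{-3/4}\big)^{2/3}\big(\mathbb E\langle V\rangle^3\big)^{1/3}\le Ct^{-1/4}(1+|U|^2+\tr\T_\nu)=Ct^{-1/4}N/\rho .
\]

(3) The set $\{m\ge a\mathbb I_4,\ \tr m\le\Lambda\}$ is compact and convex. On it, $\rho,U,\T_\nu$ are smooth functions of $m$, and $(a/\Lambda)\mathbb I_3\le\T_\nu\le(\Lambda/a)\mathbb I_3$. This gives the first bound. Each derivative of $G$ in $m$ is $G$ times a quadratic polynomial in $v$ with bounded coefficients, which gives the second.
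\end{proof}

For $J\in[0,\Phi]$, put
\[
b=\delta_1f_{LR}+\delta_2JM_w(0)1_{v_1>0}+\delta_2(\Phi-J)M_w(1)1_{v_1<0}.
\]
Given $\lambda\ge0$ and a source $G$, consider the linear problem
\begin{equation}\label{lin}
v_1\partial_xf=\lambda(G-f),\qquad f_\ii=b+\delta_3f_\oo^R ,
\end{equation}
understood in the form \eqref{mild}. By \eqref{Phi}, a mild solution solves \eqref{lin} with $G=\M(f)$ and $J=J_0(f)$. Set
\[
q=\delta_3e^{-s}<1,\qquad A(v)=\int_0^1se^{-s(1-d(y,v))}G(y,v)\,dy ,
\]
so that $f_\oo=e^{-s}f_\ii+A$. For each pair $(v,Rv)$ the boundary condition is an invertible $2\times2$ system. Hence \eqref{lin} has exactly one solution $f=h+g$, where $h$ is the solution with $G=0$ and $g$ is the solution with $b=0$. Explicitly,
\begin{equation}\label{hg}
h=e^{-sd(x,v)}\,\frac{b+qb^R}{1-q^2},\qquad g_\oo=\frac{A+qA^R}{1-q^2},\qquad g_\ii=\delta_3g_\oo^R=\delta_3(A^R+qg_\oo).
\end{equation}
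Since $\eta\le1-q\le\eta+s=\eta(1+\mu/|v_1|)$ and $s\le\mu/|v_1|$, we have
\begin{equation}\label{q}
\frac1{1-q^2}\le\frac1\eta,\qquad \frac{e^{-s}}{1-q^2}\ge\frac1{2\eta}e^{-2\mu/|v_1|}.
\end{equation}

\begin{lemma}\label{h}
Let $\mu\le\mu_0$. There are $c_0,C>0$, depending only on $\mu_0,f_{LR},T_w$, such that for all $x\in[0,1]$ and $J\in[0,\Phi]$,
\[
m(h)\ge c_0\mathbb I_4,\qquad 0\le h\le f_{LR}+f_{LR}^R+C\big(M_w(0)+M_w(1)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{hg} and \eqref{q}, $\frac1{2\eta}e^{-2\mu_0/|v_1|}b\le h\le\frac1\eta(b+b^R)$. The function $b/\eta$ is a convex combination of $f_{LR}$, $\Phi M_w(0)1_{v_1>0}$ and $\Phi M_w(1)1_{v_1<0}$. Each of these, multiplied by $e^{-2\mu_0/|v_1|}$, has a positive definite moment matrix, because a nonzero affine function vanishes only on a null set.
\end{proof}

\begin{lemma}\label{g}
Let $\bar G=|G|+|G^R|$. Then $|g(x,v)|\le\sup_y\bar G(y,v)$ and
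\begin{equation}\label{kernel}
|g(x,v)|\le\Big(\frac{\mu}{|v_1|}\Big)^{1/2}\int_0^1\frac{\bar G(y,v)}{|x-y|^{1/2}}\,dy .
\end{equation}
If $G\ge0$, then $g\ge0$ and
\begin{equation}\label{glow}
|v_1|g_\oo(v)\ge\frac\mu2\,e^{-2\mu/|v_1|}\int_0^1G(y,v)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Both $|A|$ and $|A^R|$ are at most $(1-e^{-s})\sup_y\bar G$, and $1-e^{-s}\le1-q$. So $|g_\oo|$ and $|g_\ii|$ are at most $\sup_y\bar G$, and the first claim follows from \eqref{mild}.

Next, $|g_\oo|\le\frac s{1-q}\int_0^1\bar G\,dy$ and
\[
\frac{sq}{1-q}\le\frac{s}{e^s-\delta_3}\le\frac s{s+\eta}=\frac\mu{|v_1|+\mu}.
\]
Insert $g_\ii=\delta_3(A^R+qg_\oo)$ in \eqref{mild}, and use $d(y,Rv)=1-d(y,v)$ and $d(x,v)+d(y,v)\ge|x-y|$. This gives
\[
|g(x,v)|\le\int_0^1\Big(se^{-s|x-y|}+\frac\mu{|v_1|+\mu}\Big)\bar G\,dy\le\int_0^1\frac{2\mu}{|v_1|+\mu|x-y|}\,\bar G\,dy ,
\]
where we used $se^{-sr}\le s/(1+sr)$ and $\lambda\le\mu$. The arithmetic--geometric mean inequality yields \eqref{kernel}. Finally, $|v_1|A\ge\lambda e^{-s}\int_0^1G\,dy$ if $G\ge0$, so \eqref{glow} follows from \eqref{hg} and \eqref{q}.
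\end{proof}

We now define the solution space
\[
\Omega(a,\Lambda)=\big\{(m,J)\in C([0,1];\mathrm{Sym}_4)\times[0,\Phi]:\ m(x)\ge a\mathbb I_4,\ \tr m(x)\le\Lambda\text{ for all }x\big\}.
\]
For $(m,J)\in\Omega(a,\Lambda)$, let $f$ solve \eqref{lin} with $G=\M[m]$, and set
\[
\Psi_\lambda(m,J)=\Big(m(f),\ \frac{\Phi J_0(f)}{J_0(f)+J_1(f)}\Big).
\]
The denominator is positive because $h_\oo\not\equiv0$.

\begin{lemma}\label{map}
The map $(\lambda,m,J)\mapsto\Psi_\lambda(m,J)$ is continuous on $[0,\lambda_0]\times\Omega(a,\Lambda)$ and has relatively compact range in $C([0,1];\mathrm{Sym}_4)\times[0,\Phi]$. If $\lambda>0$ and $(m,J)$ is a fixed point of $\Psi_\lambda$, then $f$ is a mild solution with $m(f)=m$ and $J_0(f)=J$.
\end{lemma}

\begin{proof}
By Lemmas \ref{gauss}--\ref{g}, there is one function $w\in L^1_2$ with $0\le f,G\le w$ for all admissible $(\lambda,m,J)$. The equation gives
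\begin{equation}\label{equi}
|f(x,v)-f(x',v)|\le\min\{1,\lambda_0|x-x'|/|v_1|\}\,w(v).
\end{equation}
By dominated convergence, the functions $m(f)$ are bounded and equicontinuous, so the range is relatively compact. By \eqref{mild} and \eqref{hg}, $f(x,v)$ depends continuously on $(\lambda,m,J)$ for each $x$ and each $v$ with $v_1\neq0$. Dominated convergence and equicontinuity give the continuity of the map.

At a fixed point, $G=\M(f)$. Let $S=J_0(f)+J_1(f)$. Integrating \eqref{lin} gives $S=\delta_1(F_L+F_R)+\delta_2\Phi+\delta_3S$, that is, $\eta S=\eta\Phi$. Hence $J_0(f)=J$ and $J_1(f)=\Phi-J$, which gives \eqref{BC} and the normalization.
\end{proof}

\section{Uniform estimates for mild solutions}

\begin{proposition}\label{apriori}
Let $0<\mu\le\mu_0$. Every mild solution satisfies $m(f)\ge c_0\mathbb I_4$ and $N\le C_0$ on $[0,1]$, where $C_0$ depends only on $\mu_0,f_{LR},T_w$.
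\end{proposition}

In this section $f=h+g$ is a mild solution and $G=\M(f)$. Constants depend only on $\mu_0,f_{LR},T_w$. The lower bound follows from $f\ge h$ and Lemma \ref{h}.

Since $N\in L^\infty$, Lemmas \ref{gauss}(3) and \ref{g} show that $G$ and $g$ are dominated by a Gaussian in $v$, which at this stage depends on $f$. We use this only to justify the integrations below. The upper bound is proved in Lemmas \ref{flux}--\ref{sup}.

\begin{lemma}\label{flux}
We have $\int|v_1|\vv g_\oo\,dv\le C\mu$ and $\rho\Theta_{11}\le C$.
\end{lemma}

\begin{proof}
Multiply $v_1\partial_xg=\lambda(G-g)$ by $\vv$ and integrate. Since $g_\ii=\delta_3g_\oo^R$ and $\int\vv G\,dv=\int\vv f\,dv$, we get
\[
\eta\int|v_1|\vv g_\oo\,dv=\lambda\int_0^1\!\!\int\vv h\,dvdx\le C\lambda .
\]
This is the first claim. By conservation of momentum, $\int v_1^2f\,dv$ does not depend on $x$. Evaluating it at $x=0$ and using $2|v_1|\le\vv$, we obtain
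\[
\rho\Theta_{11}\le\int v_1^2f(0,v)\,dv\le C+2\int v_1^2g_\oo\,dv\le C+\int|v_1|\vv g_\oo\,dv\le C.\qedhere
\]
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{entropy}
We have $\mu\int_0^1\rho\,dx\le C$.
\end{lemma}

\begin{proof}
Let $\beta(z)=z\log z-z$. This function is convex, $\beta(0)=0$, and
\begin{equation}\label{young}
\beta(z)\ge z\log w-w\qquad(z\ge0,\ w>0).
\end{equation}

\noindent$(a)$ \emph{Entropy flux of $g$.} For $v_1\ne0$, the function $g(\cdot,v)$ is Lipschitz on $[0,1]$ and positive on $(0,1)$. By convexity,
\[
v_1\partial_x\beta(g)=\lambda(G-g)\log g\le\lambda\big(\beta(G)-\beta(g)\big),\qquad \beta(g_\ii)\le\delta_3\beta(g_\oo^R).
\]
Integrating in $(x,v)$ and dividing by $\eta$, we get
\[
\mu\int_0^1\!\!\int\big(\beta(g)-\beta(G)\big)\,dvdx\le-\int|v_1|\beta(g_\oo)\,dv .
\]
By \eqref{young} with $w=e^{-\vv}$ and Lemma \ref{flux}, the right side is at most
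\[
\int|v_1|\big(\vv g_\oo+e^{-\vv}\big)\,dv\le C .
\]

\noindent$(b)$ \emph{Lower bound for the integrand.} Fix $x$, and let $\Gamma$ be the Gaussian with density $\rho$, mean $U$ and covariance $\Theta$. Then
\[
\int\beta(G)\,dv=\rho\Big(\log\rho-\frac12\log\det(2\pi\T_\nu)-\frac52\Big)\le\int\beta(\Gamma)\,dv=\int f\log\Gamma\,dv-\rho .
\]
The inequality is $\det\T_\nu\ge\det\Theta$. The last equality holds because $\log\Gamma$ is a quadratic polynomial and $m(\Gamma)=m(f)$. On the other hand, \eqref{young} gives $\int\beta(g)\,dv\ge\int g\log\Gamma\,dv-\rho$. Subtracting,
\begin{align*}
\int\big(\beta(g)-\beta(G)\big)\,dv&\ge-\int h\log\Gamma\,dv\\
&=\int h\Big\{\frac12(v-U)^\top\Theta^{-1}(v-U)-\log\rho+\frac12\log\det(2\pi\Theta)\Big\}dv .
\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{flux},
\[
(v-U)^\top\Theta^{-1}(v-U)\ge\frac{(v_1-U_1)^2}{\Theta_{11}}\ge c\rho\,(v_1-U_1)^2 .
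\]
Lemma \ref{h} gives $\int h(v_1-U_1)^2dv\ge c_0$ and $\int h\,dv\le C$. Lemma \ref{gauss}(1) gives $\det\Theta\ge(c_0/\rho)^3$. Therefore
\[
\int\big(\beta(g)-\beta(G)\big)\,dv\ge c\rho-C(1+\log_+\rho)\ge\frac c2\rho-C .
\]
Inserting this in $(a)$ and using $\mu\le\mu_0$ proves the lemma.
\end{proof}

\begin{lemma}\label{sup}
We have $\sup_x\rho\le C$ and $\sup_xN\le C$.
\end{lemma}

\begin{proof}
Splitting the integral at $|x-y|=\|u\|_{L^1}/\|u\|_{L^\infty}$ shows that, for $u\ge0$,
\begin{equation}\label{interp}
\int_0^1|x-y|^{-1/2}u(y)\,dy\le C\|u\|_{L^1}^{1/2}\|u\|_{L^\infty}^{1/2}.
\end{equation}
Integrate \eqref{kernel} in $v$, and use Lemmas \ref{gauss}(2), \ref{h} and \ref{entropy}:
\[
\rho(x)\le C+C\mu^{1/2}\int_0^1\frac{\rho(y)^{5/4}}{|x-y|^{1/2}}\,dy\le C+C\big(\mu\|\rho\|_{L^1}\big)^{1/2}\|\rho\|_{L^\infty}^{3/4}\le C+C\|\rho\|_{L^\infty}^{3/4}.
\]
Since $\|\rho\|_{L^\infty}$ is finite, it is bounded by $C$.

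Lemma \ref{gauss}(2) now reads $\int|v_1|^{-1/2}\vv G\,dv\le CN$. Hence $\int_{|v_1|<r}\vv G\,dv\le N/2$ for some $r>0$ depending only on $\mu_0,f_{LR},T_w$. By \eqref{glow} and Lemma \ref{flux},
\[
\frac\mu4\,e^{-2\mu_0/r}\int_0^1N\,dx\le\int|v_1|\vv g_\oo\,dv\le C\mu ,
\]
so $\|N\|_{L^1}\le C$. Finally, integrate \eqref{kernel} against $\vv$ and use \eqref{interp}:
\[
N(x)\le C+C\int_0^1|x-y|^{-1/2}N(y)\,dy\le C+C\|N\|_{L^\infty}^{1/2}.
\]
This proves the lemma and Proposition \ref{apriori}.
\end{proof}

\section{Proof of Theorem \ref{Main1}}

\subsection{Existence}
Proposition \ref{apriori} with $\mu_0=1/k$ and Lemmas \ref{gauss}--\ref{g} give \eqref{bounds}. The continuity of the fields follows as in \eqref{equi}.

To construct a solution, fix $\lambda=1/\tau$ and take $\mu_0=\lambda/\eta$. Increase $C_0$, if necessary, so that it also bounds $\tr m(h)$ in Lemma \ref{h}. On the closed convex set $\K=\bigcup_\Lambda\Omega(c_0,\Lambda)$, define
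\[
\chi(m)=\min\Big\{1,\big(C_0+1-\sup_x\tr m(x)\big)_+\Big\},\qquad \Psi(m,J)=\Psi_{\chi(m)\lambda}(m,J).
\]
By Lemma \ref{h}, $\Psi$ maps $\K$ into itself. Outside $\Omega(c_0,C_0+1)$ it equals $\Psi_0$, which does not depend on $m$. By Lemma \ref{map}, $\Psi$ is therefore continuous with relatively compact range, and Schauder's theorem provides a fixed point $(m,J)$.

If $\chi(m)=0$, then $m=m(h)$, so $\tr m\le C_0$ and $\chi(m)=1$, a contradiction. Hence $\chi(m)>0$, and the fixed point gives a mild solution with collision rate $\chi(m)\lambda\le\lambda$. Proposition \ref{apriori} applies to it and gives $\tr m\le C_0$. Thus $\chi(m)=1$, and we have a mild solution with rate $\lambda$.

\subsection{Uniqueness}
Let $\mu\le1$. Let $f=h+g$ and $\tilde f=\tilde h+\tilde g$ be mild solutions with Gaussians $G$ and $\tilde G$, and put $D=\sup_x\|f-\tilde f\|_{L^1_2}$. By Proposition \ref{apriori} with $\mu_0=1$ and Lemma \ref{gauss}(3), $|G-\tilde G|\le CDe^{-c|v|^2}$. Applying \eqref{kernel} to the source $G-\tilde G$, we get
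\[
\sup_x\|g-\tilde g\|_{L^1_2}\le C\mu^{1/2}D .
\]
Next, integrate \eqref{ES} over $[0,1]\times\{v_1<0\}$ and use \eqref{BC} and \eqref{Phi}:
\begin{equation}\label{SL}
(2-\delta_1)J_0(f)=\delta_1F_R+(1-\delta_1)\Phi+\lambda\int_0^1\!\!\int_{v_1<0}(G-f)\,dvdx .
\end{equation}
Hence $|J_0(f)-J_0(\tilde f)|\le C\lambda D$. By \eqref{hg}, \eqref{q} and $\delta_2\le\eta$,
\[
\sup_x\|h-\tilde h\|_{L^1_2}\le C\,\frac{\delta_2}{\eta}\,|J_0(f)-J_0(\tilde f)|\le C\mu D .
\]
Thus $D\le C\mu^{1/2}D$, with $C$ depending only on $f_{LR}$ and $T_w$. So $D=0$ once $1/\mu=(1-\delta_3)\tau$ is large enough. \qed

\begin{remark}
The classical change to the mass variable (see \cite{AN}) transfers existence to the collision frequency $\rho/\tau$. Given $M>0$, let $f$ be a mild solution with $\tau$ replaced by $\tau/M$, and set
\[
\alpha=M\int_0^1\frac{dy}{\rho},\qquad X(y)=\frac M\alpha\int_0^y\frac{dy'}{\rho},\qquad \hat f(X(y),v)=\alpha f(y,v).
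\]
Then $\hat f$ has total mass $M$, solves $v_1\partial_x\hat f=\tau^{-1}\hat\rho\,(\M(\hat f)-\hat f)$, and satisfies \eqref{BC} with inflow $\alpha f_{LR}$. For $\delta_1=0$ this gives a solution for every mass and every Knudsen number. For $\delta_1>0$ it prescribes the inflow only up to the factor $\alpha$.
\end{remark}

\section{Proof of Theorem \ref{Main2}}

\subsection{Reformulation of the problem}
If $f$ is a mild solution for $(\tau,f_{LR},T_w)$ with $\delta_1>0$, then $r^{-3}f(x,v/r)$ is one for $(\tau/r,\ r^{-3}f_{LR}(\cdot/r),\ r^2T_w)$. This scaling preserves $(P_1)$, $(P_2)$ and $F_L/F_R$. It therefore suffices to construct each example for a single value of $\tau$, and we shall take $\tau$ large.

Our data will be invariant under orthogonal transformations of $(v_2,v_3)$, so they satisfy $(P_2)$. For such data, $\Psi_\lambda$ preserves the class of \emph{axisymmetric} matrices
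\[
m=\begin{pmatrix}\rho&j\\ j&P\end{pmatrix}\oplus Q\,\mathbb I_2,\qquad\text{for which}\qquad U=\frac j\rho\,e_1,\quad \Theta=\operatorname{diag}\Big(\frac P\rho-\frac{j^2}{\rho^2},\frac Q\rho,\frac Q\rho\Big).
\]
We work in this class, and mark the components of $\Psi_\lambda(m,J)$ with primes. By Lemma \ref{map}, distinct fixed points give distinct mild solutions. We find them by the following form of Amann's three solutions argument \cite[\S14]{Am}.

\begin{lemma}\label{three}
Let $\K_0$ be a closed convex subset of a Banach space, and let $\Psi:\K_0\to\K_0$ be continuous with relatively compact range. Let $\K_1,\K_2\subset\K_0$ be nonempty, closed and disjoint. Suppose that $\Psi(\K_k)\subset\mathcal O_k\subset\K_k$ for $k=1,2$, where $\mathcal O_k$ is convex and open in $\K_0$. Then $\Psi$ has at least three fixed points.
\end{lemma}

\begin{proof}
We use the fixed point index relative to $\K_0$ \cite[\S11]{Am}. The linear homotopy from $\Psi$ to a constant in $\mathcal O_k$ maps $\overline{\mathcal O_k}$ into $\mathcal O_k$. So $\Psi$ has index $1$ on $\mathcal O_1$ and on $\mathcal O_2$, and likewise on $\K_0$. By additivity, its index on $\K_0\setminus(\overline{\mathcal O_1}\cup\overline{\mathcal O_2})$ is $-1$. Each of these three disjoint sets contains a fixed point.
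\end{proof}

Let $\mathcal N$ be the standard normal distribution function. The two examples reduce asymptotically to the scalar maps
\[
\varphi_1(t)=\frac1{20}+10\,\mathcal N(-t^{-1/2}),\qquad \varphi_2(t)=\frac1{20}+4t^{-1/2}e^{-1/t}.
\]
Define the intervals
\begin{align*}
I_0&=[0.03,\,6],& I_1&=[0.03,\,0.1],& I_2&=[1,\,6],\\
Z_0&=[0.04,\,5.5],& Z_1&=[0.04,\,0.09],& Z_2&=[1.2,\,5.5].
\end{align*}
Both maps exceed $0.05$. The map $\varphi_1$ is increasing, with $\varphi_1(0.1)\le0.05+5e^{-5}<0.085$, $\varphi_1(1)>1.6$ and $\varphi_1<5.05$. The map $\varphi_2$ increases on $(0,2]$ and then decreases, with $\varphi_2(0.1)<0.051$, $\varphi_2(1)>1.5$, $\varphi_2(2)<1.8$ and $\varphi_2(6)>1.4$. Hence
\begin{equation}\label{int}
\varphi_i(I_k)\subset\operatorname{int}Z_k,\qquad Z_k\subset\operatorname{int}I_k\qquad(i=1,2,\ \ k=0,1,2).
\end{equation}
Each $\varphi_i(I_k)$ is a compact interval, so it contains $\int_0^1\varphi_i(t(y))\,dy$ whenever $t$ takes its values in $I_k$.

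Finally, fix a radial function $0\le\psi\in C_c^\infty(\{|v|<1/2\})$ with $\int\psi\,dv=1$ and $\int v_1^2\psi\,dv=1/20$. This is possible because $3/20<1/4$. All error terms below are uniform in $x$, in $(m,J)\in\K_0$, and in the values of $\nu$ under consideration.

\subsection{All values of $\nu$: a beam and a hot wall}
For small $\epsilon>0$, take $\lambda=\epsilon$, $\delta_2=\epsilon^2$, $\delta_3=0$, and
\[
f_L=\psi(v-e_1),\qquad f_R=\epsilon^2\psi(v+e_1),\qquad \sqrt{\pi T_w(0)/2}=10\,\epsilon^{-3},\qquad T_w(1)=1 .
\]
Then $\Phi=1+\epsilon^2$. Write $z=\frac1{20}+10J/\epsilon$. For $k=0,1,2$, let $\K_k$ be the set of pairs $(m,J)$, with $m$ continuous and axisymmetric and $J\in[0,\Phi]$, such that for all $x$
\[
|\rho-1|,\ |j-1|,\ |P-1-Q|\le\epsilon^{1/4},\qquad Q\in I_k,\qquad z\in Z_k .
\]
Let $\mathcal O_k$ be the subset on which the last two conditions hold with the open intervals. On $\K_0$ we have $J\le\epsilon$ and
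\begin{equation}\label{iso}
U=e_1+o(1),\qquad \Theta=Q\mathbb I_3+o(1),\qquad \T_\nu=Q\mathbb I_3+o(1).
\end{equation}
In particular $\K_0\subset\Omega(a,\Lambda)$ with $a,\Lambda$ independent of $\epsilon$, and $G\le Ce^{-c|v|^2}$.

\medskip\noindent$(a)$ \emph{The new moments.} By \eqref{kernel}, $\|g\|_{L^1_2}=O(\epsilon^{1/2})$. We list the contributions of the terms of $h=e^{-sd(x,v)}b$ to $(\rho',j',P',Q')$.
\begin{itemize}
\item The term $\delta_1f_L$ contributes $(1,1,1+\frac1{20},\frac1{20})+O(\epsilon)$, since $v_1\ge1/2$ on its support.
\item The two terms from the right wall contribute $O(\epsilon^2)$.
\item The moments of $M_w(0)1_{v_1>0}$ are $\big(\sqrt{\pi/(2T_w(0))},\,1,\,10\epsilon^{-3},\,10\epsilon^{-3}\big)$. Since $0\le1-e^{-sd}\le(\epsilon/|v_1|)^{1/2}$ and $T_w(0)\ge1$, attenuation changes each of them by a factor $1+O(\epsilon^{1/2})$. After multiplication by $\delta_2J=\epsilon^2J$, the hot wall contributes $(0,0,10J/\epsilon,10J/\epsilon)+O(\epsilon^{1/2})$.
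\end{itemize}
Altogether,
\begin{equation}\label{A1}
(\rho',j',P',Q')=(1,1,1+z,z)+O(\epsilon^{1/2}).
\end{equation}

\noindent$(b)$ \emph{The new flux.} The part $h$ contributes $O(\epsilon^2)$ to $J_0(f)$ and $1+O(\epsilon)$ to $J_1(f)$. The part $g$ contributes $O(\epsilon)$ to $J_1(f)$. By \eqref{iso}, its contribution to $J_0(f)$ is
\[
\epsilon\int_0^1\!\!\int_{v_1<0}e^{-\epsilon y/|v_1|}G(y,v)\,dvdy=\epsilon\Big(\int_0^1\mathcal N\big(-Q(y)^{-1/2}\big)\,dy+o(1)\Big).
\]
Thus $J'=(1+O(\epsilon))J_0(f)$, and
\begin{equation}\label{A2}
z'=\int_0^1\varphi_1(Q(y))\,dy+o(1).
\end{equation}
By \eqref{int}, \eqref{A1} and \eqref{A2}, we have $\Psi_\lambda(\K_k)\subset\mathcal O_k$ for $k=0,1,2$, for all small $\epsilon$ and all $\nu\in[-1/2,1)$. Lemmas \ref{map} and \ref{three} prove part (1).

\subsection{The critical case: two beams}
Let $\delta_1=1$. For small $\sigma>0$, define $\epsilon$ and $\lambda$ by
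\[
8\sqrt{2\pi}\,\epsilon^2=\sigma\log(1/\sigma),\qquad\lambda=\sigma\epsilon .
\]
As $\sigma\to0$ we have $\epsilon\to0$, $\sigma=o(\epsilon^2)$ and $\lambda=o(\epsilon^3)$. Let $0\le1+2\nu\le\epsilon^3$, put $\psi_\epsilon=\epsilon^{-3}\psi(\cdot/\epsilon)$, and take
\[
f_L=\frac{1+\sqrt2\,\epsilon}2\,\psi_\epsilon(v-e_1),\qquad f_R=\frac{1-\sqrt2\,\epsilon}2\,\psi_\epsilon(v+e_1).
\]
Then $F_L+F_R=1$ and $F_L-F_R=\sqrt2\,\epsilon$, which is at most $\gamma$ for small $\sigma$. Write $t=Q/\epsilon^2$. Let $\K_k$ be the set of pairs $(m,J)$, with $m$ continuous and axisymmetric and $J\in[0,1]$, such that for all $x$
\[
|\rho-1|,\ |P-1|\le\epsilon,\qquad|j-\sqrt2\,\epsilon|\le\epsilon^2,\qquad t\in I_k .
\]
Let $\mathcal O_k$ be the subset on which $t$ takes its values in $\operatorname{int}I_k$. For each small $\sigma$, the set $\K_0$ lies in some $\Omega(a,\Lambda)$. By \eqref{eig}, on $\K_0$ we have
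\begin{equation}\label{aniso}
U=\epsilon\big(\sqrt2+o(1)\big)e_1,\qquad \T_\nu=\operatorname{diag}\Big(\epsilon^2\big(t+o(1)\big),\ \tfrac12+o(1),\ \tfrac12+o(1)\Big).
\end{equation}

\noindent$(a)$ \emph{The moments of $h$.} Since $|v_1|\ge1/2$ on the support of the data, $h=(1+O(\lambda))f_{LR}$. Hence
\[
\rho_h=1+O(\lambda),\quad j_h=\sqrt2\,\epsilon+O(\lambda),\quad P_h=1+O(\epsilon^2),\quad Q_h=\epsilon^2\big(\tfrac1{20}+o(1)\big).
\]

\noindent$(b)$ \emph{The moments of $g$.} Here $g_\ii=0$, so $|v_1|g\le\lambda\int_0^1G\,dy$. Thus $j_g$ and $P_g$ are $O(\lambda)$.

To compute $\rho_g$ and $Q_g$, put $v_1=\epsilon w$ and $p_y(w)=\epsilon\int G(y,\epsilon w,v_2,v_3)\,dv_2dv_3$. By \eqref{aniso}, the Gaussians $p_y$ are uniformly bounded, Lipschitz and integrable, and
\[
p_y(0)=(2\pi)^{-1/2}\,t(y)^{-1/2}e^{-1/t(y)}+o(1).
\]
By \eqref{mild},
\[
\rho_g(x)=\sigma\int_0^1\!\!\int_0^\infty\frac1w\,e^{-\sigma|x-y|/w}\,p_y\big(w\operatorname{sgn}(x-y)\big)\,dwdy .
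\]
Since $G$ is a product of one-dimensional Gaussians, $Q_g(x)$ is given by the same integral with the extra factor $(\T_\nu)_{22}(y)=\frac12+o(1)$. For $0<r\le1$ we have
\[
\int_0^\infty\frac1w\,e^{-r/w}p_y(\pm w)\,dw=p_y(0)\int_0^1\frac1w\,e^{-r/w}\,dw+O(1)=p_y(0)\log\frac1r+O(1).
\]
Indeed, the range $w>1$ contributes $O(1)$, and $|p_y(\pm w)-p_y(0)|\le Cw$. Take $r=\sigma|x-y|$. Since $\int_0^1\big|\log|x-y|\big|\,dy\le C$ and $\sigma=o(\epsilon^2)$, we obtain
\[
\rho_g=\sigma\log(1/\sigma)\int_0^1p_y(0)\,dy+O(\sigma)=O(\epsilon^2),\qquad Q_g=\epsilon^2\Big(4\int_0^1t(y)^{-1/2}e^{-1/t(y)}\,dy+o(1)\Big).
\]

Adding $(a)$ and $(b)$ gives
\[
|\rho'-1|+|P'-1|=O(\epsilon^2),\qquad |j'-\sqrt2\,\epsilon|=o(\epsilon^3),\qquad t'(x)=\int_0^1\varphi_2(t(y))\,dy+o(1).
\]
By \eqref{int}, $\Psi_\lambda(\K_k)\subset\mathcal O_k$ for $k=0,1,2$ when $\sigma$ is small. Lemmas \ref{map} and \ref{three} prove part (2). \qed

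\end{document}
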